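\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\mathrm{h}}

\title{The Szeg\H{o} kernel of a singular symplectic quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

This paper describes the invariant Szeg\H{o} kernel of an ample line bundle uniformly along the zero locus of the moment map, with no regularity assumption on the action. The same analysis compares the unitary structures before and after reduction.

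Let $M$ be a connected complex projective manifold of dimension $n$, and let $L$ be a Hermitian holomorphic line bundle with curvature $-2i\Omega$, where $\Omega$ is K\"ahler. Distances and volumes refer to the K\"ahler metric, so that $\mathrm{vol}_M=\Omega^n/n!$. A compact connected Lie group $G$ acts holomorphically on $M$ and $L$, preserving the metrics. Haar measures have mass one. Let $\Phi:M\to\mathfrak g^*$ be the moment map, $Z=\Phi^{-1}(0)$ and $M_0=Z/G$. \emph{We assume only that $Z\neq\emptyset$.}

Put $\rho^G_k=\sum_j|s_j|^2$, where $\{s_j\}$ is an orthonormal basis of $H^0(M,L^{k})^G$. For $p\in Z$, let $d_p$ and $\Veff(p)$ be the dimension and the volume of the orbit $Gp$, and set
$$A_k(p)=\frac{2^{d_p/2}}{\Veff(p)}\Big(\frac k\pi\Big)^{n-d_p/2}.$$
When $G$ acts freely on $Z$, Paoletti's theorem \cite{p1}, with the numerical factor supplied by Ma and Zhang \cite{mz}, gives an asymptotic expansion, uniform in $p\in Z$, which begins with
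\begin{equation}\label{eq:classical}
\rho_k^G(p)=A_k(p)\big(1+O(k^{-1})\big).
\end{equation}
Locally free actions are treated in \cite{mz,p2}; for related estimates on orbifolds see \cite{dlm}. When $0$ is a singular value, Franks and Walter \cite{fw} found the order of growth at each point of $Z$ for linear actions on projective space. Recently Galasso \cite{ga} obtained a complete scaling expansion within distance $O(k^{-1/2})$ of any given point of $Z$, and matched its leading term formally with (\ref{eq:classical}).

In these results on singular values the base point is held fixed, whereas (\ref{eq:classical}) is uniform. Is there a uniform theorem for an arbitrary action? Its leading term cannot be a power of $k$ times a function of $p$, because $d_p$ jumps and $1/\Veff$ is unbounded. We replace $A_k$ as follows.

Fix an invariant scalar product on $\mathfrak g$. Let $Q_p$ be the symmetric operator of the quadratic form $\xi\mapsto|\xi_M(p)|^2$, and set
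$$\Delta_k(p)=\det(1+kQ_p)^{-1/2}.$$
If $\dist(gp,p)$ is less than the injectivity radius, then $g:L_p^*\to L^*_{gp}$ equals $e^{i\vartheta(g,p)}$ times parallel transport along the shortest geodesic. Otherwise put $\vartheta(g,p)=0$. Define
$$\mathcal I_k(p)=\int_G\cos\big(k\vartheta(g,p)\big)\,e^{-k\dist(gp,p)^2/2}\,dg.$$
For $p\in Z$ the stabilizer $G_p$ acts on $L^*_p$ by a character $\epsilon_p$ which is trivial on the identity component. Let $k_0\geq1$ be the least integer with $\epsilon_p^{k_0}=1$ for all $p\in Z$. Thus $k_0=1$ for free actions, and $\rho_k^G$ has zeros on $Z$ unless $k_0$ divides $k$. We write $f\asymp g$ for $C^{-1}g\le f\le Cg$, with $C$ independent of $p$ and $k$.

\begin{thm}\label{thm:main}
As $k\to\infty$ through the multiples of $k_0$, uniformly in $p\in Z$,
$$\rho_k^G(p)=\Big(\frac k\pi\Big)^n\,\mathcal I_k(p)\,\big(1+O(k^{-1})\big),\qquad \mathcal I_k(p)\asymp\det(1+kQ_p)^{-1/2}.$$
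\end{thm}

The error is relative. The main difficulty is the lower bound, since the integrand of $\mathcal I_k$ oscillates.

Theorem \ref{thm:main} determines $\rho_k^G$ on all of $M$ with the same relative error. Indeed, the closure of the $G_{\mathbb C}$-orbit of a unit vector of $L_p^*$ contains a shortest vector, say of length $t$. If $t=0$ then $\rho_k^G(p)=0$. Otherwise that vector lies over some $p'\in Z$, and $\rho^G_k(p)=t^{2k}\rho_k^G(p')$.

We next allow every $k$ and every irreducible representation $V_\omega$ of $G$, with character $\chi_\omega$. Let $\rho_k^\omega$ be the analogue of $\rho^G_k$ for the $V_\omega$-isotypic component of $H^0(M,L^k)$. For $p\in Z$ set
\begin{gather*}
m_k^\omega(p)=\dim\big(V_\omega\otimes\epsilon_p^k\big)^{G_p},\qquad B_k^\omega=\{p\in Z:m_k^\omega(p)=0\},\\
\beta_k(p)=\min\big\{1,\,k\dist(p,B_k^\omega)^2\big\},\\
\delta(p)=\min\big\{1,\,\dist\big(p,\{p'\in Z:G_{p'}\supsetneq G_p\}\big)\big\}.
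\end{gather*}
The distance to the empty set is infinite, and $\delta>0$ by the slice theorem. Below, $\Psi$ and $b_\nu$ are the phase factor and amplitudes of the ordinary Szeg\H{o} kernel, recalled in (\ref{eq:parametrix}), and $x\in L_p^*$ is a unit vector.

\begin{thm}\label{thm:general}
Fix $\omega$. The following hold for all large $k$, uniformly in $p\in Z$.
\begin{description}
\item[i)] For every $m\ge1$,
\begin{multline*}
\rho_k^\omega(p)=\dim V_\omega\Big(\frac k\pi\Big)^n\sum_{\nu<m}k^{-\nu}\int_G\chi_\omega(g)\Psi(gx,x)^kb_\nu(gp,p)\,dg\\
+O\big(k^{n-m}\Delta_k(p)\big),
\end{multline*}
and each integral is $O(\Delta_k(p))$.
\item[ii)] There are constants $C,\gamma\geq1$ such that
$$C^{-1}\beta_k(p)^\gamma\le\frac{\rho_k^\omega(p)}{k^n\Delta_k(p)}\le C\,\beta_k(p).$$
\item[iii)] $\displaystyle \rho_k^\omega(p)=A_k(p)\Big(\dim V_\omega\cdot m_k^\omega(p)+O\Big(\frac1{k\,\delta(p)^2}\Big)\Big)$.
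\end{description}
\end{thm}

In particular, in the situation of Theorem \ref{thm:main} the expansion in i) has uniform relative error $O(k^{-m})$. By iii), the classical leading term remains valid on every stratum as long as $k\delta(p)^2\to\infty$. The order of the error in iii) is optimal, and one cannot always take $\gamma=1$ (Example \ref{ex:sharp}).

The question behind \cite{p1} concerns the metric behaviour of the restriction isomorphisms $r_k:H^0(M,L^k)^G\to H^0(M_0,L_0^k)$ of \cite{gs,sj}. Let $D=\dim_{\mathbb R}Z$ and $d=\max_{p\in Z}d_p$. Give the target the norm
\begin{equation}\label{eq:norm}
\|s\|_0^2=2^{-d/2}\Big(\frac\pi k\Big)^{n-D/2}\int_{M_0}|s|^2\,\Veff\,\mathrm{vol}_{M_0},
\end{equation}
where the integral is taken over the open stratum. For free actions $r_k$ is then asymptotically unitary \cite{ch2,hk,mz}. In the singular case, a failure of asymptotic unitarity near the singular strata is discussed in \cite{ga}. We determine the limit of the whole spectrum of $T_k=r_k^*r_k$.

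For $q\in Z$, let $N_q$ be the Hermitian orthocomplement of $O_q=T_q(Gq)$ in $T_qM$, and put
$$Z_q=\{v\in N_q:\langle\xi v,v\rangle=0\text{ for all }\xi\in\mathfrak g_q\}.$$
Hermitian products are linear in the first variable, and $\mathcal H^m$ denotes Hausdorff measure. Let $\mathcal P_{q,\ell}$ be the space of holomorphic polynomials on $N_q$ with $F(hv)=\epsilon_q(h)^{-\ell}F(v)$ for $h\in G_q$. The operator
$$\mathcal T_qF(v)=2^{-(d-d_q)/2}\pi^{-(D-d_q)/2}\int_{Z_q}e^{\langle v,w\rangle-|w|^2}F(w)\,d\mathcal H^{D-d_q}(w)$$
acts on $\mathcal P_{q,\ell}$ and preserves degrees. Let $\Lambda_\ell$ be the set of all its eigenvalues on $\mathcal P_{q,\ell}$, as $q$ ranges over $Z$. Up to isomorphism, only finitely many operators occur.

\begin{thm}\label{thm:norm}
We have $\|r_ks\|_0\asymp\|s\|$, uniformly in $k\ge1$ and $s\in H^0(M,L^k)^G$. Moreover, $\Lambda_\ell$ is a compact subset of $(0,\infty)$, and the spectrum of $T_k$ converges to $\Lambda_\ell$ in the Hausdorff metric as $k\to\infty$ with $k\equiv\ell\pmod{k_0}$.
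\end{thm}

If $\Lambda_\ell$ is empty, this means that $H^0(M,L^k)^G=0$ for large $k\equiv\ell$.

\begin{cor}\label{cor:unitary}
Along the multiples of $k_0$, $\|T_k-1\|\to0$ if and only if $\mathcal T_q=1$ on $\mathcal P_{q,0}$ for every $q\in Z$. This holds if all orbits in $Z$ have the same dimension. If $G$ is a torus, it holds only in that case.
\end{cor}

The last assertion fails for $SO(3)$ (Example \ref{ex:so3}). All three theorems rest on the following fact, made precise in sections 3 and 4.

\bigskip
\noindent Key Result: \textit{However a point of $Z$ varies with $k$, it can be displaced by $O(k^{-1/2})$ so that, along a subsequence, the zero locus, the action and the Szeg\H{o} kernel, seen at scale $k^{-1/2}$, converge to one of finitely many linear models.}
\bigskip

For a fixed centre, the limiting kernel is the one found by Galasso \cite{ga}, following \cite{p2}. What is new is that the centre may move. We control this by an induction on stabilizers, in the manner of Sjamaar and Lerman \cite{sl}; compare Ramacher's use of desingularization for equivariant spectral functions \cite{ra}. Deriving lower bounds from rescaled limits is in the spirit of Donaldson and Sun \cite{ds}. The use of bounded eigenfunctions in section 5 comes from the method of limit operators \cite{rrs}.

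\section{Analytic preliminaries.}

Let $X\subset L^*$ be the unit circle bundle. We regard sections of $L^k$ as functions on $X$ with $s(e^{i\theta}x)=e^{ik\theta}s(x)$, and write $\Pi_k(x,y)$ for the reproducing kernel of $H^0(M,L^k)$. If $x$ lies over $q$ and $u\in T_qM$, let $x+u$ be the parallel translate of $x$ along $t\mapsto\exp_q(tu)$, $0\le t\le 1$. Then $g(x+u)=gx+dg(u)$ for $g\in G$. Put
$$\psi(u,w)=\langle u,w\rangle-\tfrac12|u|^2-\tfrac12|w|^2.$$

At each $q$ there are a holomorphic chart $\kappa_q$, defined near $0\in T_qM$ and tangent to the identity, and a holomorphic frame of $L$ of squared norm $e^{-\varphi}$, with $\varphi(z)=|z|^2+O(|z|^4)$ uniformly in $q$. This condition fixes the $2$-jet of the chart and, up to a phase, the $3$-jet of the frame. By averaging, we may therefore take the chart $G_q$-equivariant and the frame to transform by the character of $L_q$. We call these choices \emph{preferred}. We have $\kappa_q^{-1}\exp_q(u)=u+O(|u|^3)$, and the unit dual frame through $x$ differs from $x+u$ by a phase $O(|u|^4)$.

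We use the standard parametrix \cite{bs,ch1,bbs}. There are smooth functions $\Psi$ on $X\times X$ and $b_\nu$ on $M\times M$, with $b_0=1$, such that for every $m$, uniformly for $x,y$ over $p,p'$,
\begin{equation}\label{eq:parametrix}
\Pi_k(x,y)=\Big(\frac k\pi\Big)^n\Psi(x,y)^k\sum_{\nu<m}k^{-\nu}b_\nu(p,p')+O(k^{n-m}).
\end{equation}
Here $\Psi(e^{i\theta}x,e^{i\theta'}y)=e^{i(\theta-\theta')}\Psi(x,y)$ and $|\Psi(x,y)|\le e^{-c\dist(p,p')^2}$. Near the diagonal, in the unit dual frame, $\log\Psi=\tilde\varphi(z,\bar z')-\varphi(z)/2-\varphi(z')/2$, where $\tilde\varphi$ is an almost analytic extension of $\varphi$. Preferred charts therefore give
\begin{equation}\label{eq:phase}
\Psi(x+u,x+w)=\exp\big(\psi(u,w)+O(|u|^4+|w|^4)\big).
\end{equation}

We define $\Delta_t$ for all real $t>0$ by the same formula as $\Delta_k$. Clearly $\Delta_k\ge ck^{-\dim G/2}$, and $\Delta_t\le\Delta_{t/R^2}\le R^{\dim G}\Delta_t$ for $R\ge1$. Since the function $|\xi_M|$ is $C|\xi|$-Lipschitz,
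\begin{equation}\label{eq:slow}
\Delta_k(p')\asymp\Delta_k(p)\quad\text{when }\dist(p,p')=O(k^{-1/2}).
\end{equation}

By the Mostow--Palais theorem, $M$ embeds equivariantly in a faithful Euclidean $G$-module $E$. Then $G\subset\mathrm{End}(E)$ is a real algebraic set. From now on we use the Hilbert--Schmidt norm on $\mathfrak g$ and the Hilbert--Schmidt distance on $G$. This changes $\Delta_t$ only by bounded factors.

\begin{lem}\label{lem:volume}
For all $p,p'\in M$ and $t>0$,
$$\int_Ge^{-t\dist(gp,p')^2}dg\le C\,\Delta_t(p)\,e^{-t\dist(Gp,p')^2/2}.$$
\end{lem}

\begin{proof}
For $v\in E$, the map $g\mapsto(g,gv-v)$ from $G$ to $\mathrm{End}(E)\oplus E$ has constant Jacobian $J_v$. This is the square root of the determinant of the form $|\xi|^2+|\xi v|^2$. The map sends $S_v=\{g:|gv-v|\le1\}$ into a ball of radius independent of $v$.

By the Cauchy--Binet formula, $J_v$ is at most the sum of the absolute Jacobians of the compositions with the coordinate projections to $\mathbb R^{\dim G}$. A regular point of a fibre of such a composition is an isolated point of the intersection of $G$ with an affine subspace. The number of components of a real algebraic set is bounded in terms of the ambient dimension and the degrees of its equations \cite{mi}. So the number of these points is uniformly bounded, and the area formula gives $J_v\int_{S_v}dg\le C$.

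Taking $v=p/(Cr)$, we find that $\{g:\dist(gp,p)\le r\}$ has measure at most $C\Delta_{r^{-2}}(p)$. Summing over $r=j/\sqrt t$, $j\ge1$, proves the case $p'=p$. In general, let $g_0p$ be a point of $Gp$ nearest to $p'$. Then
$$\dist(gp,p')^2\ge\tfrac12\dist(Gp,p')^2+\tfrac18\dist(g_0^{-1}gp,p)^2,$$
which reduces the claim to that case.
\end{proof}

The errors in the next lemma vanish with $\xi_M(q)$, which may be much smaller than $\xi$.

\begin{lem}\label{lem:motion}
Let $x$ lie over $q\in Z$, and let $\xi\in\mathfrak g$ and $u\in T_qM$ be small. Put $a=\xi_M(q)$ and $\varrho=|a|+|u|$. Then, uniformly in $q$, we have $e^\xi(x+u)=e^{i\theta}(x+z)$ with
$$z=u+a+O(|\xi|\varrho),\qquad\theta=\im\langle a,u\rangle+O(|\xi|\varrho^2+\varrho^4).$$
Furthermore,
$$\Psi(e^\xi x,x)=\exp\big(-\tfrac12|a|^2+c_q(\xi)+O(|\xi|^2|a|^2)\big),$$
where $c_q$ is a cubic form with $|c_q(\xi)|\le C|\xi||a|^2$.
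\end{lem}

\begin{proof}
In geodesic coordinates at $q$ we have $\xi_M(z)=a+R_\xi z+O(|\xi||z|^2)$, with $R_\xi$ linear in $\xi$. Gronwall's inequality gives the formula for $z$.

Suppose $u=0$. As $|a|\le C|\xi|$, the trajectory satisfies
$$\dot z=a+tR_\xi a+O(|\xi|^2|a|),\qquad z=ta+\tfrac12t^2R_\xi a+O(|\xi|^2|a|).$$
The curve $e^{t\xi}x$ is horizontal, since it lies over $Z$. Hence $\dot\theta=-\im\langle\dot z,z\rangle+O(|z|^3|\dot z|)$. The endpoint $(\theta_0,z_0)$ therefore has
$$\theta_0=-\tfrac16\im\langle R_\xi a,a\rangle+O(|\xi|^2|a|^2).$$
With (\ref{eq:phase}), this gives the last assertion.

For general $u$, compute the argument of $\Psi(e^\xi(x+u),e^\xi x)$ by (\ref{eq:phase}) in two ways. Centred at $e^\xi x$, it is $O(|u|^4)$. Centred at $x$, it is $\theta-\theta_0+\im\langle z,z_0\rangle+O(\varrho^4)$. The formula for $\theta$ follows.
\end{proof}

\section{The geometry of the zero locus.}

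Let a closed subgroup $K\subseteq G$ act in a Hamiltonian fashion on a connected manifold $Y$ with an invariant Riemannian metric. Let $Z_Y$ be the zero locus of the moment map, and define $\delta_Y$ on $Z_Y$ in the same way as $\delta$.

We recall the Marle--Guillemin--Sternberg normal form \cite[\S2]{sl}. Let $q\in Z_Y$ have stabilizer $H$ and symplectic slice $N$, a unitary $H$-module with quadratic moment map $\mu$. Put $\mathfrak m=\mathfrak h^\perp\subseteq\mathfrak k$. A neighbourhood of $Kq$ is equivariantly diffeomorphic to a neighbourhood of the zero section of $K\times_H(\mathfrak m^*\oplus N)$, in such a way that $Z_Y$ becomes $\{[g,0,v]:\mu(v)=0\}$. For $Y=M$ we have an orthogonal decomposition $T_qM=O_q\oplus iO_q\oplus N_q$, and the tangent cone of $Z$ at $q$ is
$$\mathcal C_q=O_q\times Z_q.$$
We need to know on how large a ball this picture is accurate. Write $\mathbb B_r$ for the ball of radius $r$ about the origin.

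\begin{defn}
A radius $r\in(0,1]$ is \emph{admissible} at $q\in Z_Y$ if $2r$ is less than the injectivity radius at $q$ and:
\begin{description}
\item[a)] $r\dist(g,K_q)\le\dist(gq,q)$ for all $g\in K$;
\item[b)] there are a closed cone $\mathcal C\subseteq T_qY$ and a smooth $K_q$-equivariant map $f:\mathbb B_r\to T_qY$ such that $f(0)=0$, $\|df_u-1\|\le|u|/(2r)$, and $\exp_qf(u)\in Z_Y$ if and only if $u\in\mathcal C$.
\end{description}
\end{defn}

Smaller radii are then admissible too. The map $f$ is an embedding whose image contains $\mathbb B_{r/2}$, and $\mathcal C$ is necessarily the tangent cone.

\begin{prop}\label{prop:radius}
There is $c>0$ such that $c\,\delta(q)$ is admissible at every $q\in Z$.
\end{prop}

\begin{proof}
We show that for every $(K,Y)$ and $q_0\in Z_Y$ there is $c>0$ such that $c\,\delta_Y(q)$ is admissible at all $q\in Z_Y$ near $q_0$. Compactness then gives the Proposition. We argue by lexicographic induction on the dimension and the number of components of $H=K_{q_0}$.

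Split the slice as $N=N^H\oplus N_1$. Write $Z_1$ and $\delta_1$ for $Z_Y$ and $\delta_Y$ in the case of the $H$-manifold $N_1$. A unit vector of $Z_1$ has a proper subgroup of $H$ as stabilizer. By induction and compactness, there is $c_1\in(0,1]$ such that $c_1\delta_1(v)$ is admissible at every unit vector $v\in Z_1$.

If $0<|v|\le1$, then $\delta_1(v)\le|v|$, because $H$ fixes the origin. Hence $\delta_1(v)=|v|\,\delta_1(v/|v|)$. Conditions a) and b) are compatible with dilations, so $r_1=c_1\delta_1(v)$ is admissible at $v$. This is also true at $v=0$, where we take $f$ to be the identity.

Consider the $H$-equivariant chart $\phi(\xi,\eta,v_0,v)=[e^\xi,\eta,v_0+v]$, defined near the origin of $\mathfrak m\oplus\mathfrak m^*\oplus N^H\oplus N_1$. In this chart $Z_Y$ is $\mathfrak m\times0\times N^H\times Z_1$. By invariance it suffices to treat $q=\phi(y)$, where $y=(0,0,v_0,v)$ is small and $v\in Z_1$. Then $K_q=H_v$. Letting $v$ vary in $Z_1$ with $v_0$ fixed, we see that $\delta_Y(q)\le C\delta_1(v)$. So it is enough to show that $r_1/C$ is admissible at $q$, with $C$ independent of $q$.

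For a) we may assume $\dist(gq,q)$ smaller than a fixed constant, since $K$ has finite diameter. Then $g=e^\xi h$ with $\xi\in\mathfrak m$ small and $h\in H$, and $gq=\phi(\xi,0,v_0,hv)$. Thus $|\xi|+|hv-v|\le C\dist(gq,q)$, and
$$\dist(g,H_v)\le|\xi|+\dist(h,H_v)\le|\xi|+\frac{|hv-v|}{r_1}\le\frac C{r_1}\dist(gq,q).$$

For b), extend the map given at $v$ by the identity on $\mathfrak m\oplus\mathfrak m^*\oplus N^H$, and call the result $\tilde f$. The maps $\lambda(w)=\exp_q^{-1}\phi(y+w)$ are $H_v$-equivariant and uniformly bounded in $C^2$ on a ball of fixed radius. Their differentials $\lambda'$ at $0$ have uniformly bounded inverses. So $f=\lambda\circ\tilde f\circ(\lambda')^{-1}$ is equivariant and satisfies $\|df_u-1\|\le C|u|/r_1$ for $|u|\le r_1/C$. By construction, the inverse image of $Z_Y$ under $\exp_q\circ f$ is the intersection of this ball with a closed cone.
\end{proof}

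\begin{defn}
A \emph{model sequence} of type $(q,\ell)$, where $q\in Z$, is a sequence of points $q_j\in Z$ and positive integers $k_j\equiv\ell\pmod{k_0}$ with
$$k_j\,\delta(q_j)^2\to\infty,\qquad G_{q_j}=G_q,\qquad\epsilon_{q_j}=\epsilon_q,$$
together with $G_q$-equivariant unitary identifications $T_{q_j}M=T_qM$ under which $O_{q_j}=O_q$.
\end{defn}

We choose $x_j\in X$ over $q_j$, and usually write $k$ for $k_j$. Let $f_j(u)=\sqrt k\,f(u/\sqrt k)$, where $f$ is the map supplied by Proposition \ref{prop:radius} at $q_j$. The $f_j$ are $G_q$-equivariant and converge to the identity in $C^1$ on bounded sets. On any bounded set and for large $j$,
\begin{equation}\label{eq:cone}
\exp_{q_j}\big(f_j(u)/\sqrt k\big)\in Z\iff u\in\mathcal C_q.
\end{equation}

\begin{lem}\label{lem:centre}
Let $p_j\in Z$ and $k_j\to\infty$. After passing to a subsequence and moving each $p_j$ within its orbit, there is a model sequence $(q_j,k_j)$ such that $p_j=\exp_{q_j}(u_j/\sqrt{k_j})$ and $u_j\to u\in\mathcal C_q$.
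\end{lem}

\begin{proof}
Start with $q_j=p_j$. If $k_j\delta(q_j)^2$ is unbounded, pass to a subsequence on which it tends to infinity. Otherwise replace $q_j$, for large $j$, by a point of $Z$ with strictly larger stabilizer at distance at most $2\delta(q_j)=O(k_j^{-1/2})$, and repeat. The process stops because there are finitely many orbit types.

For the same reason we may assume that all $G_{q_j}$ equal one group $H$. The $H$-modules $T_pM$ and $L_p$ are, up to isomorphism, locally constant on the compact manifold $M^H$. So we may assume that they, and the class of $k_j$ modulo $k_0$, do not depend on $j$. The real $H$-modules $O_{q_j}$ are all isomorphic to $\mathfrak g/\mathfrak h$, hence the $N_{q_j}$ are isomorphic as well. Polar decomposition makes these isomorphisms isometric, and we take $q=q_1$. Finally, the $u_j$ are bounded, and their limit points lie in $\mathcal C_q$ by (\ref{eq:cone}).
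\end{proof}

By \cite[\S5]{sl}, one orbit type stratum of $Z$ is open and dense. It is a manifold of dimension $D$, with orbits of dimension $d$. By the normal form, each real algebraic cone $Z_q$ has pure dimension $D-d_q$, and the other strata of $Z$ have dimension less than $D$. Thus $\sigma=\mathcal H^D|_Z$ and $\mathcal H^{D-d_q}|_{Z_q}$ are locally finite measures of full support, and $\sigma$ pushes forward to $\Veff\,\mathrm{vol}_{M_0}$.

\begin{lem}\label{lem:measure}
Along a model sequence, the pull-back of $k^{D/2}\sigma$ under $u\mapsto\exp_{q_j}(u/\sqrt k)$ converges weakly to $\mathcal H^D|_{\mathcal C_q}$. For every $k\geq1$, every ball of radius $k^{-1/2}$ in $M$ has $\sigma$-measure at most $Ck^{-D/2}$.
\end{lem}

\begin{proof}
The first statement follows from (\ref{eq:cone}), since $f_j$ tends to the identity in $C^1$ and the rescaled metrics tend to the Euclidean one. A sequence of balls violating the second would contradict the first, by Lemma \ref{lem:centre}.
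\end{proof}

\section{The scaling limit at a moving centre.}

Let $\tau$ be the unitary representation of $G$ on $V_\omega$, and set
$$P_k(x,y)=\int_G\Pi_k(gx,y)\,\tau(g)\,dg\in\mathrm{End}(V_\omega).$$
Then $P_k(x,y)=\sum_iS_i(y)^*S_i(x)$, where the row vectors $S_i$ form an orthonormal basis of $(H^0(M,L^k)\otimes V_\omega^*)^G$. Moreover
$$\rho_k^\omega(p)=\dim V_\omega\,\tr P_k(x,x)=\dim V_\omega\sum_i|S_i(x)|^2.$$
By (\ref{eq:parametrix}) and Lemma \ref{lem:volume}, for $x,y$ over $p,p'\in M$,
\begin{equation}\label{eq:upper}
\|P_k(x,y)\|\le Ck^n\Delta_k(p)\,e^{-ck\dist(Gp,p')^2}+O(k^{-\infty}).
\end{equation}
For $q\in Z$ write $H=G_q$ and $\mathfrak m=\mathfrak h^\perp$. We have $\Veff(q)=\mathrm{vol}(G/H)\det(Q_q|_{\mathfrak m})^{1/2}$, and $H$ lies in one of finitely many conjugacy classes. Hence
\begin{equation}\label{eq:DeltaA}
k^n\Delta_k(q)\le CA_k(q).
\end{equation}

Decompose $u\in T_qM$ as $u=u^{\mathrm v}+iu^{\mathrm t}+u^{\hh}$, with $u^{\mathrm v},u^{\mathrm t}\in O_q$ and $u^{\hh}\in N_q$. For $v,w\in N_q$ and a given $\ell$, put
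\begin{gather*}
\ee(u)=\exp\big(i\langle u^{\mathrm v},u^{\mathrm t}\rangle-|u^{\mathrm t}|^2-\tfrac12|u^{\hh}|^2\big),\\
\mathcal K(v,w)=\int_He^{\langle hv,w\rangle}\,\epsilon_q(h)^\ell\,\tau(h)\,dh.
\end{gather*}

\begin{prop}\label{prop:scaling}
Along a model sequence of type $(q,\ell)$, locally uniformly in $u,w\in T_qM$,
$$A_k(q_j)^{-1}P_k\Big(x_j+\frac u{\sqrt k},\,x_j+\frac w{\sqrt k}\Big)\longrightarrow\ee(u)\,\overline{\ee(w)}\,\mathcal K(u^{\hh},w^{\hh}).$$
\end{prop}

\begin{proof}
First let $q\in Z$ be arbitrary, with $\eta=(k\delta(q)^2)^{-1/2}\le1$, and let $u,w$ be bounded. All constants will be independent of $q$. Let $U$ be the tubular neighbourhood of $H$ consisting of the $e^\xi h$ with $h\in H$, $\xi\in\mathfrak m$ and $|\xi|<\varepsilon$, for a small fixed $\varepsilon$.

By condition a), $\dist(gq,q)\ge c\,\delta(q)$ for $g\notin U$. Differentiating a), we also obtain $|\xi_M(q)|\ge c\,\delta(q)|\xi|$ on $\mathfrak m$. In terms of the variable $a=\sqrt k\,\xi_M(q)\in O_q$, this says
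\begin{equation}\label{eq:xi}
|\xi|\le C\eta\,|a|.
\end{equation}
We have
$$\big|\Psi\big(g(x+u/\sqrt k),x+w/\sqrt k\big)\big|^k\le Ce^{-ck\dist(gq,q)^2}.$$
So by Lemma \ref{lem:volume} and (\ref{eq:DeltaA}), replacing $\Pi_k$ by $(k/\pi)^n\Psi^k$ and $G$ by $U$ changes $P_k$ by $A_k(q)\,O(k^{-1}+e^{-c/\eta^2})$. On $U$,
$$dg=k^{-d_q/2}\,\Veff(q)^{-1}\mathcal J(\xi)\,da\,dh,$$
with $\mathcal J$ smooth and $\mathcal J(0)=1$. Hence, up to $O(\eta^2)$, the kernel divided by $A_k(q)$ equals
\begin{equation}\label{eq:localized}
(2\pi)^{-d_q/2}\int_H\int_{|\xi|<\varepsilon}\Psi\Big(e^\xi\Big(x+\frac{hu}{\sqrt k}\Big),x+\frac w{\sqrt k}\Big)^k\epsilon_q(h)^k\,\tau(e^\xi h)\,\mathcal J(\xi)\,da\,dh.
\end{equation}
By Lemma \ref{lem:motion}, the integrand is $O(e^{-c|a|^2})$. By (\ref{eq:xi}), the domain contains the ball $|a|\le c/\eta$.

Along a model sequence $\eta\to0$, so $\xi\to0$ for bounded $a$. By Lemma \ref{lem:motion} and (\ref{eq:phase}), the factor $\Psi^k$ then tends to $\exp\big(i\im\langle a,hu\rangle+\psi(hu+a,w)\big)$, uniformly on bounded sets. The claim follows from $\ee(hu)=\ee(u)$ and the Gaussian integral
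\[(2\pi)^{-d_q/2}\int_{O_q}e^{i\im\langle a,u\rangle+\psi(u+a,w)}\,da=\ee(u)\,\overline{\ee(w)}\,e^{\langle u^{\hh},w^{\hh}\rangle}.\qedhere\]
\end{proof}

\section{Restricting invariant sections to $Z$.}

In this section $\omega$ is trivial. Since $\sigma$ is $G$-invariant, (\ref{eq:norm}) gives
\begin{equation}\label{eq:T}
T_ks(x)=2^{-d/2}\Big(\frac\pi k\Big)^{n-D/2}\int_Z\Pi_k(x,y)\,s(y)\,d\sigma,
\end{equation}
where the integrand depends only on the point under $y$. By (\ref{eq:parametrix}) and Lemma \ref{lem:measure}, $\sup|T_ks|\le C\sup|s|$. In the same way, the points at distance more than $R/\sqrt k$ from the point under $x$ contribute at most $\big(Ce^{-cR^2}+O(k^{-\infty})\big)\sup|s|$.

\begin{lem}\label{lem:max}
A nonzero invariant holomorphic section of $L^k$, $k\geq1$, attains its maximal norm on $Z$. The eigenvalues of $T_k$, and those of $\mathcal T_q$ on $\mathcal P_{q,\ell}$, are positive.
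\end{lem}

\begin{proof}
The first assertion goes back to \cite{gs}. At a maximum of $|s|$ we have $\nabla s=0$, because $s$ is holomorphic. By invariance and Kostant's formula, $\nabla_{\xi_M}s$ is a nonzero constant times $k\langle\Phi,\xi\rangle s$. So $\Phi=0$ there. As $\sigma$ has full support, $T_k$ is positive definite.

Give polynomials on $N_q$ the Fock norm $\|F\|^2=\pi^{-(n-d_q)}\int|F|^2e^{-|v|^2}$. Then $\langle\mathcal T_qF,F\rangle$ is a positive multiple of $\int_{Z_q}|F|^2e^{-|v|^2}$. For $0\ne F\in\mathcal P_{q,\ell}$, let $v$ maximize $|F|^2e^{-|v|^2}$. Since $F$ is constant along $e^{it\xi}v$ for $\xi\in\mathfrak g_q$, the derivative of $|e^{it\xi}v|^2$ at $t=0$ vanishes. Thus $v\in Z_q$, and the integral is positive.
\end{proof}

\begin{lem}\label{lem:limit}
Along a model sequence of type $(q,\ell)$, let $s_j\in H^0(M,L^{k_j})^G$ be uniformly bounded. After passing to a subsequence, locally uniformly in $u$,
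$$s_j\Big(x_j+\frac u{\sqrt k}\Big)\to\ee(u)F(u^{\hh}),\qquad(T_ks_j)\Big(x_j+\frac u{\sqrt k}\Big)\to\ee(u)(\mathcal T_qF)(u^{\hh}).$$
Here $F$ is entire, $|F(v)|\le Ce^{|v|^2/2}$, and $F(hv)=\epsilon_q(h)^{-\ell}F(v)$ for $h\in G_q$.
\end{lem}

\begin{proof}
By Montel's theorem in preferred charts, a subsequence has a bounded limit $s_\infty$ such that $s_\infty(u)e^{|u|^2/2}$ is entire. Invariance, Lemma \ref{lem:motion} and (\ref{eq:xi}) give
$$s_\infty(u)=e^{i\im\langle a,u\rangle}s_\infty(u+a)\qquad(a\in O_q).$$
The function $\ee$ has the same two properties and no zeros. So $s_\infty/\ee$ is entire and invariant under translation by $O_q$, and hence depends only on $u^{\hh}$. The transformation law follows from $h(x_j+u)=\epsilon_q(h)(x_j+hu)$.

By (\ref{eq:T}), the tail estimate following it, and Lemma \ref{lem:measure}, the second limit is
$$2^{-d/2}\pi^{-D/2}\int_{O_q\times Z_q}e^{\psi(u,w)}\,\ee(w)\,F(w^{\hh})\,d\mathcal H^D(w).$$
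Carrying out the Gaussian integral over $O_q$ gives $\ee(u)(\mathcal T_qF)(u^{\hh})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
The spectra are uniformly bounded, since $\sup|T_ks|\le C\sup|s|$.

Suppose that $T_{k_j}s_j=\lambda_js_j$ with $s_j\neq0$, where $k_j\to\infty$, $k_j\equiv\ell$ and $\lambda_j\to\lambda$. By Lemma \ref{lem:max} we may normalize so that $\sup|s_j|=|s_j(p_j)|=1$ with $p_j\in Z$. Lemmas \ref{lem:centre} and \ref{lem:limit} produce $q\in Z$ and an entire function $F\ne0$ with $\mathcal T_qF=\lambda F$. The operator $\mathcal T_q$ commutes with the rotations $v\mapsto e^{i\theta}v$. So every homogeneous component of $F$ satisfies the same equation. These components lie in $\mathcal P_{q,\ell}$, and therefore $\lambda\in\Lambda_\ell$.

Conversely, let $F\in\mathcal P_{q,\ell}$ be a homogeneous eigenpolynomial with eigenvalue $\lambda$, and let $x$ lie over $q$. For large $k\equiv\ell$ define the invariant section
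$$s_k(y)=A_k(q)^{-1}\int_{w\in N_q,\,|w|\le1}P_k\big(y,x+w/\sqrt k\big)F(w)\,dw.$$
Apply Proposition \ref{prop:scaling} with $q_j=q$. By Schur's lemma for the unitary group of $N_q$, the rescaled limit of $s_k$ is a positive multiple of $\ee(u)F(u^{\hh})$. By Lemma \ref{lem:limit}, that of $(T_k-\lambda)s_k$ is zero.

By (\ref{eq:slow}), (\ref{eq:upper}) and (\ref{eq:DeltaA}),
$$|s_k(p)|\le Ce^{-ck\dist(p,Gq)^2}+O(k^{-\infty}).$$
By (\ref{eq:T}) and Lemma \ref{lem:measure}, $T_ks_k$ obeys a bound of the same form. Integrate over a tubular neighbourhood of $Gq$, using invariance and dominated convergence. We find that $k^{n-d_q/2}\|s_k\|^2$ has a positive limit, while $k^{n-d_q/2}\|(T_k-\lambda)s_k\|^2\to0$. As $T_k$ is self-adjoint, the distance from $\lambda$ to its spectrum tends to zero.

These two facts show that $\Lambda_\ell$ is compact and is the Hausdorff limit of the spectra. By Lemma \ref{lem:max}, $\Lambda_\ell\subset(0,\infty)$ and each $T_k$ is invertible. This gives $\|r_ks\|_0\asymp\|s\|$.
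\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unitary}]
The criterion follows from Theorem \ref{thm:norm}, since $\mathcal T_q$ is self-adjoint in each degree.

If $d_q=d$, all $G_q$-orbits in $Z_q$ are finite. So $Z_q$ is the subspace fixed by the identity component of $G_q$, and $\mathcal T_q$ is composition with the orthogonal projection onto it. Being idempotent and positive definite on $\mathcal P_{q,0}$, it is the identity there.

Now let $G$ be a torus and $d_q<d$. Diagonalize the action of $G_q$ on $N_q$. Let $z_1,\dots,z_m$ be the coordinates that do not vanish identically on $Z_q$, with weights $w_i\in\mathfrak g_q^*$, and put $t_i=|z_i|^2$. Then $Z_q=\{z\in\mathbb C^m:\sum t_iw_i=0\}$. The $w_i$ span a space of dimension $e\ge1$, because the orbits of dimension $d$ are dense in $Z$.

The equation $\sum t_iw_i=0$ has a strictly positive solution, hence a positive integral one. So there is an invariant monomial $z^\alpha$ with all $\alpha_i\ge1$. Let $\Sigma$ be the polytope $\{t\ge0:\sum t_iw_i=0,\ \sum t_i=1\}$, which has dimension $m-e-1$, and put
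$$\mathcal B(\zeta)=\int_\Sigma t^{\zeta\alpha}\det\Big(\sum t_i\,w_i\otimes w_i\Big)^{1/2}dt,$$
where the determinant is taken on the span of the weights. Suppose that $\mathcal T_q=1$. Evaluating $\langle\mathcal T_qz^{\zeta\alpha},z^{\zeta\alpha}\rangle$ by the coarea formula gives a constant $c>0$ with
\begin{equation}\label{eq:gamma}
c\,\Gamma\big(|\alpha|\zeta+m-e/2\big)\,\mathcal B(\zeta)=\prod_{i=1}^m\Gamma(\alpha_i\zeta+1)\qquad(\zeta=1,2,\dots).
\end{equation}
After division by $\Gamma(|\alpha|\zeta+m)$, both sides are bounded and holomorphic for $\mathrm{Re}\,\zeta>0$, by the beta and Dirichlet integrals. By Carlson's theorem, (\ref{eq:gamma}) holds throughout this half-plane.

By resolution of singularities, as in \cite{at}, $\mathcal B$ is a finite sum of integrals
$$\int_{[0,1]^{m-e-1}}\prod_iy_i^{a_i\zeta+b_i}\,\phi(y,\zeta)\,dy,$$
with $\phi$ smooth in $y$ and entire in $\zeta$. Thus $\mathcal B$ continues meromorphically, with poles of order at most $m-e-1$. At $\zeta=-1$, the left side of (\ref{eq:gamma}) has a pole of order at most $m-e$, and the right side has one of order $m$. This is a contradiction.
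\end{proof}

\begin{exmp}\label{ex:circle}
Let $M=\mathbb P^1\times\mathbb P^1$ and $L=\mathcal O(1,1)$, with the Fubini--Study metrics. Let $S^1$ act in affine coordinates by $(e^{i\theta}z_1,e^{-i\theta}z_2)$, fixing the standard frame. Then $Z=\{|z_1|=|z_2|\}$, and the action on $Z$ is free except at two fixed points. The eigensections of $T_k$ are $(z_1z_2)^m$, $0\le m\le k$. By beta integrals, the eigenvalues are
$$\frac{4^{k+1}}{\sqrt{\pi k}}\binom{2k+2}{k+1}^{-1}\lambda_m\lambda_{k-m},\qquad\lambda_m=\frac{\Gamma(m+\frac34)\,\Gamma(m+\frac54)}{m!^2}.$$
The prefactor tends to $1$. The $\lambda_m$ are the eigenvalues of $\mathcal T_q$ at a fixed point, and they decrease from $\pi/(2\sqrt2)$ to $1$. This agrees with Theorem \ref{thm:norm}.

Half-forms do not restore unitarity here. We have $K_M^{1/2}=L^{-1}$, and on the free locus the corrected restriction map multiplies squared pointwise norms by a constant times $\Veff$ \cite[Theorem 3.3]{hk}. The analogue of $T_k$ for that map is therefore a scalar multiple of $T_{k-1}$. So the asymptotic unitarity in operator norm stated in \cite[Theorem 14]{li} fails in this example, for the inner product given by the open stratum.
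\end{exmp}

\begin{exmp}\label{ex:so3}
Let $SO(3)$ act on $\mathbb P(\mathbb C\oplus\mathbb C^3)$, with $L=\mathcal O(1)$. Then $D=4$, and all orbits in $Z$ have dimension $2$ except the fixed point $q=[1:0]$. The cone $Z_q=\mathbb C\cdot\mathbb R^3$ has a link of volume $4\pi^2$. The space $\mathcal P_{q,0}$ is spanned by $F_m=(v_1^2+v_2^2+v_3^2)^m$, and
$$\langle\mathcal T_qF_m,F_m\rangle=\frac{4\pi^2}{2\pi^2}\int_0^\infty t^{4m+3}e^{-t^2}dt=(2m+1)!=\|F_m\|^2.$$
So the criterion of Corollary \ref{cor:unitary} holds, although the orbit dimension jumps. Compare the unitarity theorem of Hall and Lewis for adjoint actions \cite{hl}.
\end{exmp}

\section{The kernel near its zeros.}

We return to general $\omega$, and sharpen Proposition \ref{prop:scaling} so that it remains informative where the limit vanishes. Fix a model sequence of type $(q,\ell)$, and put $H=G_q$ and $W=V_\omega\otimes\epsilon_q^\ell$.

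Call a holomorphic $H$-equivariant map from a ball $\mathbb B_r\subseteq N_q$ to $W^*$ a \emph{covariant}. Then $\mathcal K$ is the reproducing kernel of the entire covariants of finite Fock norm. By Hilbert's theorem, the polynomial covariants are generated over the invariant polynomials by finitely many homogeneous ones $F_i$. Put $\Xi(v)=\sum_i|F_i(v)|^2$.

\begin{prop}\label{prop:relative}
Uniformly for $v$ in a bounded subset of $N_q$, we have $\tr\mathcal K(v,v)\asymp\Xi(v)$ and
$$\rho_k^\omega\big(\kappa_{q_j}(v/\sqrt k)\big)=\big(1+o(1)\big)\dim V_\omega\,A_k(q_j)\,e^{-|v|^2}\tr\mathcal K(v,v).$$
\end{prop}

\begin{proof}
On a Stein manifold, a finitely generated module of vector-valued holomorphic functions is closed under locally uniform convergence \cite{gr}. A covariant $F$ on $\mathbb B_{2R}$ is the sum of its homogeneous components, which are polynomial covariants. Hence $F=\sum a_iF_i$ with $a_i$ holomorphic on $\mathbb B_{2R}$. By the open mapping theorem we may arrange that $\sup_{\mathbb B_R}|a_i|\le C\sup_{\mathbb B_{2R}}|F|$. Thus
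$$|F(v)|\le C\,\Xi(v)^{1/2}\sup_{\mathbb B_{2R}}|F|\qquad(v\in\mathbb B_R).$$
Let $\mathcal E$ be a matrix function on $\mathbb B_{2R}\times\mathbb B_{2R}$ such that the rows of $\mathcal E(\cdot,w)$ and of $\mathcal E(v,\cdot)^*$ are covariants. Applying the estimate in each variable gives
\begin{equation}\label{eq:division}
\|\mathcal E(v,v)\|\le C\,\Xi(v)\sup\|\mathcal E\|\qquad(v\in\mathbb B_R).
\end{equation}
In particular $\tr\mathcal K(v,v)\le C\,\Xi(v)$. The opposite bound follows from the reproducing property, which gives $|F_i(v)|^2\le\|F_i\|^2\tr\mathcal K(v,v)$.

In the preferred chart and frame at $q_j$, the value of $A_k(q_j)^{-1}P_k$ at $(v/\sqrt k,w/\sqrt k)$, for $v,w\in N_q$, is
$$e^{-k\varphi(v/\sqrt k)/2-k\varphi(w/\sqrt k)/2}\,\mathcal K_j(v,w).$$
Because the chart and frame are equivariant, $\mathcal K_j$ is a matrix function of the kind just considered. By Proposition \ref{prop:scaling}, $\mathcal K_j\to\mathcal K$ locally uniformly. Now apply (\ref{eq:division}) to $\mathcal K_j-\mathcal K$.
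\end{proof}

\begin{lem}\label{lem:slice}
If $\dist(p_j,q_j)=O(k^{-1/2})$, there is a bounded sequence $v_j\in N_q$ such that
$$\rho_{k'}^\omega(p_j)\asymp\rho_{k'}^\omega\big(\kappa_{q_j}(v_j/\sqrt k)\big)$$
for large $j$ and all $k'\le2k$.
\end{lem}

\begin{proof}
For $a,a'\in O_q$, choose $\xi,\xi'\in\mathfrak m$ with $\sqrt k\,\xi_M(q_j)=a$ and $\sqrt k\,\xi'_M(q_j)=a'$. For bounded $a,a'$, both tend to $0$ by (\ref{eq:xi}). Let $J$ be the complex structure. In the rescaled chart, the field $\xi_M+J\xi'_M$ tends to the constant $a+ia'$ on bounded sets. Send $a+ia'+v$, where $v\in N_q$, to the image of $v$ under the time-one flow of this field. These maps tend to the identity of $T_qM$ locally uniformly. By Brouwer's theorem, $p_j$ is the image of a bounded point $a_j+ia_j'+v_j$.

Within distance $O(k^{-1/2})$ of $q_j$, the differential of $\langle\Phi,\xi\rangle$ is $O(|\xi_M|)=O(k^{-1/2})$. As $\Phi(q_j)=0$, we have $k\langle\Phi,\xi\rangle=O(1)$ there, and likewise for $\xi'$. For $S\in(H^0(M,L^{k'})\otimes V_\omega^*)^G$, Kostant's formula gives
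$$|\nabla_{\xi_M}S|\le C\big(k'|\langle\Phi,\xi\rangle|+|\xi|\big)|S|\le C|S|.$$
The same bound holds for $\nabla_{J\xi'_M}S=i\nabla_{\xi'_M}S$. By Gronwall's inequality, $|S|$ changes by a bounded factor along the flow line.
\end{proof}

\section{The asymptotic expansion.}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For i), average (\ref{eq:parametrix}) over $G$, taking $m+\dim G$ terms. Each integral is $O(\Delta_k(p))$ by Lemma \ref{lem:volume}. The extra terms and the remainder are $O(k^{n-m}\Delta_k(p))$, since $\Delta_k\ge ck^{-\dim G/2}$.

We next prove iii). If $k\delta(p)^2\le1$, it follows from i) and (\ref{eq:DeltaA}). Otherwise use (\ref{eq:localized}) with $q=p$ and $u=w=0$. By Lemma \ref{lem:motion},
$$\Psi(e^\xi x,x)^k=\exp\big(-\tfrac12|a|^2+kc_p(\xi)+O(|\xi|^2|a|^2)\big),\qquad|kc_p(\xi)|\le C|\xi||a|^2.$$
For $\varepsilon$ small, the correction to $-|a|^2/2$ has modulus at most $|a|^2/4$. Expand the exponential of this correction, and $\tau(e^\xi)\mathcal J(\xi)$, to first order. By (\ref{eq:xi}), the trace of the integrand is
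$$e^{-|a|^2/2}\epsilon_p(h)^k\big(\chi_\omega(h)+\text{an odd function of }a\big)+O\big(\eta^2e^{-|a|^2/8}\big).$$
The domain is symmetric in $a$ and contains the ball $|a|\le c/\eta$. Since $\int_H\chi_\omega\epsilon_p^k\,dh=m_k^\omega(p)$, we obtain iii).

For ii), put $\Theta_k=\rho_k^\omega/(k^n\Delta_k)$. By (\ref{eq:upper}), $\Theta_k\le C$ on $M$. Let $p'\in B_k^\omega$ and $\dist(p,p')\le k^{-1/2}$. All the $S_i$ vanish at $p'$, by equivariance. In the preferred frame at $p'$ they form a holomorphic vector-valued map. By (\ref{eq:slow}), its squared norm is $O(k^n\Delta_k(p))$ on the ball of radius $2k^{-1/2}$. The Schwarz lemma now gives the upper bound. We prove the lower bound in three steps.

\smallskip
\noindent\emph{Step 1: for large $k$, $\Theta_k(p)\ge c$ whenever $\beta_k(p)=1$.} Otherwise there are $p_j\in Z$ and $k_j\to\infty$ with $\beta_{k_j}(p_j)=1$ and $\Theta_{k_j}(p_j)\to0$. Apply Lemma \ref{lem:centre}, and write $u=a+v$ with $a\in O_q$ and $v\in Z_q$. By (\ref{eq:slow}) and (\ref{eq:DeltaA}), $\rho_k^\omega(p_j)/A_k(q_j)\to0$. Proposition \ref{prop:scaling} gives $\tr\mathcal K(v,v)=0$, so every polynomial covariant vanishes at $v$.

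Since $v\in Z_q$, the orbit $H_{\mathbb C}v$ is closed and its stabilizer is $(H_v)_{\mathbb C}$ \cite{kn}, \cite[Proposition 1.6]{sj}. Any $H_v$-fixed vector of $W^*$ is therefore the value at $v$ of a regular equivariant map on this orbit. Extending the map polynomially to $N_q$ and averaging over $H$, we obtain a covariant with the same value at $v$. Hence $W^{H_v}=0$.

By (\ref{eq:cone}), the point $p_j'=\exp_{q_j}(f_j(v)/\sqrt k)$ lies in $Z$. It is fixed by $H_v$, which acts on $L^*_{p_j'}$ through $\epsilon_q$. So $p_j'\in B_k^\omega$. Choose $\xi_j\in\mathfrak m$ with $\sqrt k\,(\xi_j)_M(q_j)=a$. By Lemma \ref{lem:motion} and (\ref{eq:xi}), the point $e^{\xi_j}p_j'\in B_k^\omega$ is at distance $o(k^{-1/2})$ from $p_j$. This contradicts $\beta_k(p_j)=1$.

\smallskip
\noindent\emph{Step 2: there is $C_1>1$ such that, for large $k$, $\Theta_{k'}\le C_1\Theta_k$ on $Z$ whenever $k\le k'\le2k$ and $k'\equiv k\pmod{k_0}$.} Otherwise there are such $k_j,k_j'\to\infty$ and points $p_j$ with $\Theta_{k_j'}(p_j)>j\,\Theta_{k_j}(p_j)$. Apply Lemma \ref{lem:centre}. Then $(q_j,k_j)$ and $(q_j,k_j')$ are model sequences of the same type. Lemma \ref{lem:slice} and Proposition \ref{prop:relative} give
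$$\rho_k^\omega(p_j)\asymp A_k(q_j)\,\Xi(v_j),\qquad\rho_{k'}^\omega(p_j)\asymp A_{k'}(q_j)\,\Xi\big(\sqrt{k'/k}\;v_j\big).$$
These are comparable, because the $F_i$ are homogeneous. So are $k^n\Delta_k$ and $(k')^n\Delta_{k'}$, which is a contradiction.

\smallskip
\noindent\emph{Step 3.} Let $0<\beta_k(p)<1$. The set $B_k^\omega$ depends only on $k$ modulo $k_0$. Increase $k$ within its residue class, each time by a factor between $3/2$ and $2$. After at most $1+\log_{3/2}(1/\beta_k(p))$ such increases, Step 1 applies. Step 2 then yields
$$\Theta_k(p)\ge c\,C_1^{-1}\beta_k(p)^\gamma,\qquad\gamma=\max\{1,\log_{3/2}C_1\}.$$
This proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r=\dist(gp,p)$. For small $r$, (\ref{eq:phase}) gives $\Psi(gx,x)=\exp\big(i\vartheta(g,p)-r^2/2+O(r^4)\big)$. Together with the bound $|\Psi|\le e^{-cr^2}$, this shows that for all $g\in G$,
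$$\big|\Psi(gx,x)^k-e^{ik\vartheta(g,p)-kr^2/2}\big|\le Ck^{-1}e^{-c'kr^2}.$$
Apply Lemma \ref{lem:volume} and Theorem \ref{thm:general} i), and take real parts. We obtain
$$\rho_k^G(p)=(k/\pi)^n\,\mathcal I_k(p)+O\big(k^{n-1}\Delta_k(p)\big).$$
If $\omega$ is trivial and $k_0$ divides $k$, then $B_k^\omega$ is empty. So $\rho_k^G\asymp k^n\Delta_k$ on $Z$ by Theorem \ref{thm:general} ii), and both assertions follow.
\end{proof}

\begin{exmp}\label{ex:sharp}
In Example \ref{ex:circle}, let $q$ be a fixed point and $p=\exp_q(v/\sqrt k)$, with $0\neq v\in Z_q$. Then $p\in Z$, and $t=|v|^2$ equals $k\delta(p)^2$ for large $k$. Proposition \ref{prop:scaling} gives the Bessel profile that appears in \cite{ga}:
$$\lim_{k\to\infty}\frac{\rho_k^G(p)}{A_k(p)}=\sqrt{2\pi t}\;e^{-t}\,\mathrm I_0(t).$$
The right side is $1+\frac1{8t}+O(t^{-2})$ as $t\to\infty$. Thus the error in Theorem \ref{thm:general} iii) has the optimal order.

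Finally, let $S^1$ act on $(\mathbb P^2,\mathcal O(1))$ with weights $(-1,1,2)$ on $(z_0,z_1,z_2)$. For $k\equiv1\pmod3$, every invariant monomial of degree $k$ is divisible by $z_1^2$. So Theorem \ref{thm:general} ii) requires $\gamma\ge2$ for this action.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{at} M. F. Atiyah, \textit{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem{bbs} R. Berman, B. Berndtsson, J. Sj\"ostrand, \textit{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem{bs} L. Boutet de Monvel, J. Sj\"ostrand, \textit{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque \textbf{34--35} (1976), 123--164.

\bibitem{ch1} L. Charles, \textit{Berezin--Toeplitz operators, a semi-classical approach}, Comm. Math. Phys. \textbf{239} (2003), 1--28.

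\bibitem{ch2} L. Charles, \textit{Toeplitz operators and Hamiltonian torus actions}, J. Funct. Anal. \textbf{236} (2006), 299--350.

\bibitem{dlm} X. Dai, K. Liu, X. Ma, \textit{A remark on weighted Bergman kernels on orbifolds}, arXiv:1107.4677.

\bibitem{ds} S. Donaldson, S. Sun, \textit{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. \textbf{213} (2014), 63--106.

\bibitem{fw} C. Franks, M. Walter, \textit{Minimal length in an orbit closure as a semiclassical limit}, arXiv:2004.14872.

\bibitem{ga} A. Galasso, \textit{Scaling limits for equivariant Szeg\H{o} kernels near a singular point of the moment map and applications to K\"ahler reduction}, arXiv:2611.30311.

\bibitem{gr} H. Grauert, R. Remmert, \textit{Theory of Stein spaces}, Springer, 1979.

\bibitem{gs} V. Guillemin, S. Sternberg, \textit{Geometric quantization and multiplicities of group representations}, Invent. Math. \textbf{67} (1982), 515--538.

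\bibitem{hk} B. C. Hall, W. D. Kirwin, \textit{Unitarity in ``quantization commutes with reduction''}, Comm. Math. Phys. \textbf{275} (2007); arXiv:math/0610005.

\bibitem{hl} B. C. Hall, B. D. Lewis, \textit{A unitary ``quantization commutes with reduction'' map for the adjoint action of a compact Lie group}, arXiv:1709.08531.

\bibitem{kn} G. Kempf, L. Ness, \textit{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{li} H. Li, \textit{Singular unitarity in ``quantization commutes with reduction''}, arXiv:0706.1471.

\bibitem{mz} X. Ma, W. Zhang, \textit{Bergman kernels and symplectic reduction}, Ast\'erisque \textbf{318} (2008).

\bibitem{mi} J. Milnor, \textit{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{p1} R. Paoletti, \textit{The Szeg\"o kernel of a symplectic quotient}, Adv. Math. \textbf{197} (2005); arXiv:math/0404549.

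\bibitem{p2} R. Paoletti, \textit{Scaling limits for equivariant Szeg\"o kernels}, J. Symplectic Geom. \textbf{6} (2008), 9--32.

\bibitem{rrs} V. Rabinovich, S. Roch, B. Silbermann, \textit{Limit operators and their applications in operator theory}, Birkh\"auser, 2004.

\bibitem{ra} P. Ramacher, \textit{The equivariant spectral function of an invariant elliptic operator. $L^p$-bounds, caustics, and concentration of eigenfunctions}, arXiv:1512.02193.

\bibitem{sj} R. Sjamaar, \textit{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. \textbf{141} (1995), 87--129.

\bibitem{sl} R. Sjamaar, E. Lerman, \textit{Stratified symplectic spaces and reduction}, Ann. of Math. \textbf{134} (1991), 375--422.

\end{thebibliography}

\end{document}
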